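\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\cM}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Minimax Testing of Graphical Models:\\ A Chordality Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how hard it is to test, in total variation, that a discrete random vector satisfies all the conditional independence statements of an undirected graph, possibly given a continuous covariate $Z$. A single such statement is known to be polynomially easier to test than the distribution is to estimate. We show that a graph has this advantage if and only if it is chordal. With a scalar covariate, Lipschitz conditional distributions and alphabets of logarithmic size, the critical radius is $n^{-2/5}$ for every incomplete chordal graph and equals the estimation rate $n^{-1/3}$ for every non-chordal graph, up to logarithms. For contingency tables with $N$ cells, the worst-case critical radius of every non-chordal graph is the estimation rate $\sqrt{N/n}$, again up to logarithms. Even at constant separation such a graph requires $N^{1-o(1)}$ samples, while $O(N^{6/7})$ suffice for chordal graphs. The lower bounds come from a construction in which two conditional independence statements enforce an inequality, through cells too rare to be observed.
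\end{abstract}

\section{Introduction}

Conditional independence (CI) statements are rarely of interest one at a time. A graphical model asserts many of them together \cite{lauritzen}, and much of the motivation for CI testing comes from the wish to check such models against data.

For a single statement there is a minimax theory. Canonne, Diakonikolas, Kane and Stewart \cite{cdks} showed that CI in a table with $N$ cells can be tested from $O(N^{6/7})$ samples, although estimating the table takes order $N$. Neykov, Balakrishnan and Wasserman \cite{nbw} treated a continuous conditioning variable $Z\in[0,1]$, where some restriction such as smoothness is unavoidable \cite{shah}. For discrete $X,Y$ with Lipschitz conditional distributions they obtained the critical radius $n^{-2/5}$, which is smaller than the estimation rate $n^{-1/3}$.

A fixed graph involves finitely many CI statements, so one might expect these rates to carry over by a union bound. This paper shows that they carry over exactly when the graph is chordal. For every other graph, no test does much better in the worst case than estimating the whole distribution. The failure occurs already for the four-cycle, which consists of two CI statements.

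\subsection{Related Work}

The closest works are \cite{nbw,cdks}. The discrete problem of \cite{nbw} is our covariate problem for the graph with two isolated vertices. Our chordal upper bounds use the U-statistic and binning of those papers, together with a chain rule for directed acyclic graphs (DAGs) of the kind used in \cite{dp}. Other work on testing graphical models concerns Bayesian networks \cite{bayesnets,arora}, or identity and independence within the Ising family \cite{ising}. Koehler's normal approximation for large sparse tables \cite{koehler} covers models with closed-form maximum likelihood estimates, which among undirected graphical models are the chordal ones. We know of no earlier minimax lower bound that separates chordal from non-chordal graphs.

Non-chordal models are known to behave differently when some cells have probability zero \cite{moussouris,gms}. It is also known that exact implications between CI statements can fail to have approximate versions \cite{kaced,kenig}. These results do not bound the risk of tests. Our construction uses the ability of a few binomial equations to express a very high power, a device we take from Mayr and Meyer \cite{mayr}. De Loera and Onn \cite{deloera} embed arithmetic in contingency tables for a different purpose.

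Once an inequality has been encoded, we rely on the known difficulty of testing inequalities in $L_1$ \cite{jn,bigness}. The tool is moment matching \cite{lns,wy}. Our priors sit on Chebyshev nodes, as in \cite{ckz}, or on geometric nodes, as in \cite{rrss}.

\subsection{Summary of Results}

Fix a graph $G$. We test that a distribution is Markov with respect to $G$, against the alternative that it is at $L_1$ distance at least $\eps$ from the model.
\begin{enumerate}
\item Suppose the distribution is a Lipschitz function of a covariate $Z\in[0,1]^d$, and the alphabets have size between $C\log n$ and a power of $\log n$. If $G$ is not chordal, the critical radius is the estimation rate $n^{-1/(d+2)}$ up to logarithms, for every $d$. This remains true when the null contains only strictly positive distributions. If $G$ is chordal, the radius is polynomially smaller.
\item For tables with $N$ cells and no covariate, the worst-case critical radius of a non-chordal graph is $1\wedge\sqrt{N/n}$ up to logarithms.
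\item There is an absolute constant $\eps_0>0$ such that testing any non-chordal graph at separation $\eps_0$ takes more than $Ne^{-2\sqrt{\log N}}$ samples, for large $N$.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & chordal, incomplete & not chordal\\ \hline
Radius, covariate with $d\le2$ & $n^{-2/(d+4)}$ & $n^{-1/(d+2)}$\\
Radius, covariate with $d\ge3$ & at most $n^{-1/(d+1)}$ & $n^{-1/(d+2)}$\\
Radius, table with $N$ cells & at most $\sqrt{N^{6/7}/n}$ & $1\wedge\sqrt{N/n}$\\
Samples at constant separation & at most $N^{6/7}$ & $N^{1-o(1)}$\\ \hline
\end{tabular}
\caption{The dichotomy, with constants and logarithmic factors omitted.}
\end{table}

\subsection{Organization}

Section \ref{sec:background} sets up the testing problems, and Section \ref{sec:hard} gives the main construction. Lower and upper bounds are stated in Sections \ref{sec:lower} and \ref{sec:upper}. Section \ref{sec:discussion} describes what remains open. The longer proofs are in the appendices.

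\section{Background}\label{sec:background}

\subsection{Notation}

Let $G$ be a fixed undirected graph with vertex set $V$, and let $X=(X_v)_{v\in V}$ take values in a product of finite alphabets. The model $\cM(G)$ consists of the laws under which $X_{V_1}\indep X_{V_2}\mid X_S$ whenever $S$ separates $V_1$ from $V_2$. Its strictly positive members form the graphical log-linear model $\cM_+(G)$. We put
\[
\dist(p)=\inf_{q\in\cM(G)}\|p-q\|_1 .
\]
A law \emph{factorizes} if it is a product of nonnegative potentials on the cliques of $G$. The graph is \emph{chordal} if it has no induced cycle of length at least four.

We use three standard facts \cite[Chapters 2 and 3]{lauritzen}. A law that factorizes belongs to $\cM(G)$. The model of a DAG consists of the products of conditional distributions of the vertices given their parents. A chordal graph has the same model as some DAG.

We write $[k]=\{1,\dots,k\}$. The constants $c,C$, and those implied by $\lesssim$ and $\gtrsim$, may depend on $G$ and on the parameters $d,L$ below.

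\subsection{Minimax Testing}

As in \cite{nbw}, the critical radius is the infimum of the separations $\eps$ at which some test based on $n$ i.i.d.\ observations has worst-case type I and type II errors summing to at most $1/3$. For tables we test
\[
H_0:\ p\in\cM(G)\qquad\text{against}\qquad H_1:\ \dist(p)\ge\eps .
\]
Let $\eps_n(G,N)$ be the largest critical radius over all choices of alphabets with at most $N$ cells. Define $\eps_n^+(G,N)$ in the same way, with the smaller null $\cM_+(G)$ and the same alternative.

\subsection{Smoothness Conditions}

In the covariate problem we observe $(X,Z)\in[\ell]^V\times[0,1]^d$. The law of $Z$ is arbitrary and unknown. Under both hypotheses the conditional law $p_z$ of $X$ given $Z=z$ satisfies the TV Lipschitz condition of \cite{nbw},
\[
\|p_z-p_{z'}\|_1\le L\|z-z'\|_2 .
\]
We denote by $\bar\eps_n(G,\ell)$ the critical radius for testing
\[
H_0:\ p_z\in\cM(G)\text{ for all }z\qquad\text{against}\qquad H_1:\ \EE\dist(p_Z)\ge\eps .
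\]

\section{The Hardness of Two CI Statements}\label{sec:hard}

The four-cycle $W$--$A$--$I$--$B$--$W$ asserts that $W\indep I\mid(A,B)$ and $A\indep B\mid(W,I)$. We view $e=(a,b)$ as a cell of a grid and call the values of $W$ \emph{strata}. A nonnegative array $Q(w,e,i)$, of any total mass, is a \emph{Markov array} if
\begin{itemize}
\item[(M1)] for each $e$, the matrix $(w,i)\mapsto Q(w,e,i)$ has rank at most one;
\item[(M2)] for each $(w,i)$, the matrix $(a,b)\mapsto Q(w,(a,b),i)$ has rank at most one.
\end{itemize}
Let $\dist_4(P)$ be the $L_1$ distance from $P$ to the set of Markov arrays.

Suppose $G$ is not chordal, and fix an induced cycle of length at least four. Place $A,W,B$ on three consecutive vertices, a copy of $I$ on every other vertex of the cycle, and constants on the rest of $G$. This turns a law $P$ of $(W,A,I,B)$ into a law $\bar P$ of $X$.

\begin{lemma}[Reduction to the Four-Cycle]\label{lem:reduce}
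If $P$ is a Markov array then $\bar P\in\cM(G)$, and if $P$ factorizes then so does $\bar P$. For every $P$ we have $\dist(\bar P)\ge\dist_4(P)$, even if unused symbols are added to the alphabets.
\end{lemma}

A \emph{rectangle} is a $2\times2$ subgrid. When a rectangle is singular, three positive entries determine the fourth. We chain such steps to compute a high power.

\begin{definition}[Amplifier]
Consider rectangles $R_1,\dots,R_J$, where each $R_i$ has a distinguished cell $e_i$ that lies in no earlier rectangle. The remaining cells of $E=\bigcup_iR_i$ are \emph{seeds}. Each seed has a weight $q_\theta(e)$ equal to $1$, $1/2$ or $(1+\theta)/2$, and has sensitivity $s(e)=1$. Recursively, $q_\theta(e_i)$ is the weight that makes $R_i$ singular, and $s(e_i)$ is one plus the sum of the sensitivities of the other three cells of $R_i$. This is an \emph{amplifier of size $J$ and degree $D$} if
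\begin{enumerate}
\item for $i<J$, the weight $q_\theta(e_i)$ is a positive integer power of $1/2$ or of $(1+\theta)/2$;
\item $q_\theta(e_J)=(1+\theta)^D$ and $s(e_J)\le18D$.
\end{enumerate}
It has \emph{rank one} if $q_\theta(a,b)=f_\theta(a)g_\theta(b)$ on $E$ for some $f_\theta,g_\theta$.
\end{definition}

\begin{lemma}[Small Amplifiers]\label{lem:amp}
For every Fibonacci number $D\ge2$ there is an amplifier of degree $D$ and size $O(\log D)$. For every $D\ge2$ there is a rank-one amplifier of degree $D$ and size $2D-1$.
\end{lemma}

\begin{proof}
Each construction uses two copies of a chain, on disjoint rows. One copy has $x=1/2$ and the other has $x=(1+\theta)/2$.

Let $D=F_T$, where $F_1=F_2=1$. The two copies share their columns. In each copy the seeds $(1,1)$ and $(2,2)$ have weight $x$, and all other seeds have weight $1$. For $k=1,\dots,T-2$ use the rectangles
\[
\{k,k+1\}\times\{k,k+1\},\qquad \{0,k\}\times\{k+1,k+2\},\qquad \{k,k+2\}\times\{0,k+2\},
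\]
with distinguished cells $(k,k+1)$, $(k,k+2)$ and $(k+2,k+2)$. The first multiplies the weights at $(k,k)$ and $(k+1,k+1)$, and the other two copy the product. Hence $(k,k)$ has weight $x^{F_k}$. Its sensitivity satisfies $s_{k+2}=s_k+s_{k+1}+8$, so $s_k=9F_k-8$. The last rectangle consists of the two cells $(T,T)$ and two cells in a new column. The new cell in the copy with $x=1/2$ is a seed of weight $1$. The other is $e_J$, which has weight $(1+\theta)^D$ and sensitivity $2s_T+2\le18D$.

In the second construction the copies share only column $0$. The seeds $(1,0)$ and $(k+1,k)$ have weight $x$, and the seeds $(k,k)$ have weight $1$. For $k=1,\dots,D-1$ the rectangle $\{k,k+1\}\times\{0,k\}$ gives $(k+1,0)$ the weight $x^{k+1}$ and sensitivity $3k+1$. We finish as before, using the two cells $(D,0)$. For the rank-one property, take the factors $x^k$ for row $k$, $x^{-k}$ for column $k<D$, and $2^D$ for the new column.
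\end{proof}

We now turn an amplifier into a table. The variable $W$ ranges over the disjoint union of $E$ (the \emph{calibration} strata) and $[M]$ (the \emph{active} strata). The variable $I$ ranges over $[J]$, and each of $A,B,I$ has one extra symbol $\star$. Put $\gamma=1/(16J)$. For $\theta\in[-1/4,1/4]^M$ define
\begin{equation}\label{eq:table}
P(e,e,i)=\gamma,\qquad P(m,e,i)=\frac{\gamma}{M}\,q_{\theta_m}(e)\qquad(i\in[J],\ e\in R_i,\ m\in[M]).
\end{equation}
The entry $P(m,(\star,\star),\star)$ brings the mass of stratum $m$ up to $3/(4M)$, and all other entries are zero.

When all $\theta_m\le0$, we call this the \emph{complete} table $\widetilde P_\theta$. For any $\theta$, the \emph{truncated} table $P_\theta$ is defined in the same way with the weight of $e_J$ replaced by zero. In both cases all weights are at most $1$. So these are probability distributions, and each entry $P(m,(\star,\star),\star)$ is at least $1/(2M)$.

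\begin{theorem}[Two CI Statements Encode an Inequality]\label{thm:encode}\leavevmode
\begin{enumerate}
\item[i.] If all $\theta_m\le0$, then $\widetilde P_\theta$ is a Markov array and $\|\widetilde P_\theta-P_\theta\|_1\le\max_m(1+\theta_m)^D$. It factorizes if $M=1$ or if the amplifier has rank one.
\item[ii.] For every $\theta$,
\[
\dist_4(P_\theta)\ge\frac1{3000JM}\sum_{m\in[M]}\max(\theta_m,0).
\]
\end{enumerate}
\end{theorem}

The table $P_\theta$ varies smoothly with $\theta$. It satisfies (M1) exactly, and moving mass at most $(5/8)^D$ would make it satisfy (M2). Thus neither statement alone reveals the signs of the $\theta_m$. An array satisfying both, however, must carry out the whole computation, and when $\theta_m>0$ the result is too large to fit in the cell $e_J$.

\section{Minimax Lower Bounds}\label{sec:lower}

Throughout this section $G$ is any non-chordal graph. The proofs are in Appendix \ref{app:lower}.

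\subsection{Continuous Covariate Case}

\begin{theorem}[Covariate Lower Bound]\label{thm:cov}
For $n\ge C$ and $\ell\ge C\log n$,
\[
\bar\eps_n(G,\ell)\gtrsim\frac{n^{-1/(d+2)}}{(\log n)^4}.
\]
The bound holds even if $Z$ is known to be uniform and the null requires $p_z\in\cM_+(G)$ for all $z$.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item Take the four-cycle with $d=1$ and $\ell=\lceil C\log n\rceil$. Each of its two CI statements can be tested at the rate $n^{-2/5}$ up to logarithms, by Theorem \ref{thm:chordal}. Their conjunction has rate $n^{-1/3}$.
\item On strictly positive laws, the Markov property and factorization agree. The bound therefore holds for either definition of the model.
\end{itemize}

\subsection{Contingency Table Case}

\begin{theorem}[Table Lower Bound]\label{thm:table}
Let $n\ge C$.
\begin{enumerate}
\item[i.] If $N\ge(\log n)^{|V|+1}$, then $\eps_n(G,N)\gtrsim(\log n)^{-4-|V|/2}\,\big(1\wedge\sqrt{N/n}\big)$.
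\item[ii.] If $N\ge n(\log n)^{3|V|}$, then $\eps_n^+(G,N)\gtrsim(\log n)^{-6}$.
\end{enumerate}
\end{theorem}

The tables $P_\theta$ cannot give a constant separation, because a long chain can be cut at small cost. The next theorem uses a version of the computation that survives the deletion of a constant fraction of its steps.

\begin{theorem}[Constant Separation]\label{thm:const}
There is an absolute constant $\eps_0>0$ such that $\eps_n(G,N)\ge\eps_0$ whenever $N\ge C$ and $n\le Ne^{-2\sqrt{\log N}}$.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item Part ii of Theorem \ref{thm:table} concerns classical goodness of fit for a graphical log-linear model. Once the average cell count falls below a negative power of $\log n$, no test is reliable for all table shapes at separation $c(\log n)^{-6}$.
\item The hard tables have one large alphabet. Alternatively, replace each vertex of the four-cycle by a clique of binary variables, with adjacent cliques completely joined. By weak union this does not change the model. We obtain graphs on $k$ binary variables that need $2^{k-O(\sqrt k)}$ samples at separation $\eps_0$.
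\end{itemize}

\section{Minimax Upper Bounds}\label{sec:upper}

\subsection{Upper Bound for All Graphs}

Estimating the distribution and measuring its distance to the model matches Theorem \ref{thm:cov} and part i of Theorem \ref{thm:table} up to logarithms. In the covariate case this requires $\ell$ to be at most a power of $\log n$.

\begin{theorem}[Plug-in Upper Bound]\label{thm:plug}
For every graph, $\eps_n(G,N)\lesssim\sqrt{N/n}$ and $\bar\eps_n(G,\ell)\lesssim(\ell^{|V|}/n)^{1/(d+2)}$.
\end{theorem}

\subsection{Upper Bound for Chordal Graphs}

Replace the graph by a DAG with the same model, and list the vertices with parents first. For each vertex $v$ we test $X_v\indep Y\mid S$, where $S$ collects the parents of $v$ and $Y$ its other predecessors. We reject if any of these tests rejects. For tables we use the test of \cite{cdks}.

With a covariate, divide $[0,1]^d$ into $M=\lceil1/h\rceil^d$ equal cubes, where
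\[
h=\max\big(n^{-2/(d+4)},\,n^{-1/(d+1)}\big).
\]
Let $n_m$ be the number of observations in cube $m$, and let $\sigma_{ms}$ count those among them with $S=s$. From these $\sigma_{ms}$ observations compute the U-statistic $U_{ms}$ of \cite{cdks,nbw}. It is unbiased for the squared $L_2$ distance between the law of $(X_v,Y)$ and the product of its marginals. For a large constant $\zeta$, we reject when
\begin{equation}\label{eq:stat}
\mathcal T=\sum_{m,s:\ \sigma_{ms}\ge4}\frac{\sigma_{ms}^2}{n_m}\,U_{ms}\ \ge\ \zeta nh^2 .
\end{equation}
Compared with \cite{nbw}, there is an extra weight $\sigma_{ms}/n_m$. It controls the binning bias from rare values of $S$, given which the conditional law may vary quickly in $z$.

\begin{theorem}[Chordal Upper Bound]\label{thm:chordal}
If $G$ is chordal, or is a DAG, then
\[
\eps_n(G,N)\lesssim\sqrt{N^{6/7}/n},\qquad
\bar\eps_n(G,\ell)\lesssim\ell^{3|V|/2}\max\big(n^{-2/(d+4)},\,n^{-1/(d+1)}\big).
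\]
If moreover $G$ is incomplete and $\ell\ge2$, then $\bar\eps_n(G,\ell)\gtrsim n^{-2/(d+4)}$.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The last assertion is inherited from \cite{nbw}. It shows that the exponent of $n$ is sharp for $d\le2$.
\item At constant separation, the sample size $N^{6/7}$ is sharp for the path on three vertices \cite[Theorem 1.1]{cdks}.
\end{itemize}

\section{Discussion}\label{sec:discussion}

We have shown that chordality decides whether an undirected graphical model is polynomially easier to test than an unrestricted distribution is to estimate. Our hard instances have cells of extremely small probability, so the lower bounds do not apply when all cell probabilities are suitably bounded below.

Several questions remain. We have not determined the covariate rate for non-chordal graphs with fixed alphabets, or the table rate for a fixed graph whose alphabets all have the same size. We do not claim that the chordal bound is sharp for $d\ge3$. Theorem \ref{thm:const} uses null distributions with zeros, and we have not proved it for $\cM_+(G)$. It would also be useful to have the corresponding classification for ancestral graphs, which describe causal models with hidden variables.

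\appendix

\section{Proofs from Section \ref{sec:hard}}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Separation in $G$ implies separation in the induced cycle, and constants may be ignored. So it suffices to check the Markov property on the cycle. If the separator contains a copy of $I$, then all copies are fixed by the conditioning, and the only nontrivial statement is $A\indep B\mid(W,I)$. Otherwise the separator disconnects the cycle only if it is $\{A,B\}$, and the statement follows from $W\indep I\mid(A,B)$. A factorization of $P$ extends to $\bar P$ by using indicator potentials for the copies and the constants.

Now let $q\in\cM(G)$. Restrict $q$ to the cells where the copies of $I$ agree and the constants take their prescribed values, and discard unused symbols. The result satisfies (M1), since $A$, $B$ and the vertices off the cycle separate $W$ from the copies of $I$. It satisfies (M2), since $A$ and $B$ are not adjacent. Restriction does not increase the $L_1$ distance to $\bar P$.
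\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:encode}]
\textbf{Part i.} For fixed $e\in E$, the array \eqref{eq:table} is a function of $w$ times $\mathbf 1(e\in R_i)$, which gives (M1). For fixed $(w,i)$, it has at most one nonzero entry or is a multiple of the singular matrix $q_{\theta_m}$ on $R_i$, which gives (M2). The slices involving $\star$ clearly have rank at most one. Since $e_J$ lies only in $R_J$, truncation moves mass at most $\gamma\max_m(1+\theta_m)^D$.

For the factorization, we specify the product of the two potentials at $I=i$ and the product of the two potentials at $W=w$. Each must be a rank-one matrix in $(a,b)$. We may take:
\begin{center}
\begin{tabular}{l|ccc}
 & $I=i$ & $W=m$ & $W=e$\\ \hline
$M=1$ & $q_{\theta}\mathbf 1_{R_i}$ & $\gamma$ & $\gamma\mathbf 1_{\{e\}}/q_\theta(e)$\\
rank-one amplifier & $\mathbf 1_{R_i}$ & $\gamma f_{\theta_m}(a)g_{\theta_m}(b)/M$ & $\gamma\mathbf 1_{\{e\}}$
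\end{tabular}
\end{center}
On the two edges at $I$, let $\star$ be compatible only with $\star$. The potentials between $W$ and $\star$ can then be chosen to give the remaining entries.

\medskip\noindent\textbf{Part ii.} Let $Q$ be a Markov array. Write the $L_1$ distance between $Q$ and $P_\theta$ as $\gamma\delta_0$ on the calibration strata and as $\gamma\delta_m/M$ on stratum $m$. Then
\[
\|Q-P_\theta\|_1\ge\frac\gamma M\sum_{m\in[M]}(\delta_0+\delta_m).
\]
It suffices to show that $\delta:=\delta_0+\delta_m\ge\theta_m/180$ when $\theta_m>0$. We may assume $\delta\le1/10$.

For $e\in R_i$ put $k(e,i)=Q(e,e,i)/\gamma$, which lies in $[1-\delta,1+\delta]$. By (M1), the ratio
\[
u(e)=\frac{M\,Q(m,e,i)}{\gamma\,k(e,i)}
\]
is the same for all $i$ with $e\in R_i$. A seed has weight at least $1/2$, so $|\log u(e)-\log q_{\theta_m}(e)|\le6\delta$ for seeds. By (M2), the matrix $u(e)k(e,i)$ is singular on $R_i$. Hence the two diagonal products of $u$ on $R_i$ agree up to a factor $e^{\pm8\delta}$. Induction along $R_1,\dots,R_J$ now shows that $u>0$ on $E$ and
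\[
|\log u(e)-\log q_{\theta_m}(e)|\le8\delta\,s(e)\qquad(e\in E).
\]
On the other hand $P_\theta(m,e_J,J)=0$, so $u(e_J)\le\delta/(1-\delta)<1$. Therefore $D\log(1+\theta_m)\le144\,\delta D$. Since $\theta_m\le1/4$, this gives $\delta\ge\theta_m/180$.
\end{proof}

\section{Proofs from Section \ref{sec:lower}}\label{app:lower}

In each proof we construct a prior on the null, and a second prior that lies in the alternative with probability $1-o(1)$. We show that the two resulting laws of the data are at $L_1$ distance $o(1)$. The minimax risk then tends to one.

\subsection{Moment Matching}

Let $M\le n$ and $0<\alpha\le\sqrt{M/n}/20$. Put $t=\lceil\log_2n\rceil$ and $\eta=\alpha/(2t^2)$. Define
\[
\xi=\alpha\Big(\cos\frac{j\pi}{2t}-\cos\frac{\pi}{2t}\Big),
\]
where $j$ is uniform on the odd integers in $[0,4t)$ under the null prior, and on the even ones under the alternative prior. Both averages integrate trigonometric polynomials of degree less than $2t$ exactly, so the first $2t-1$ moments of $\xi$ agree. We always have $|\xi|\le2\alpha$. Under the null prior $\xi\le0$. Under the alternative prior $\xi\ge2\eta$ with probability $1/(2t)$, because $1-\cos(\pi/(2t))\ge t^{-2}$. Let $\xi_1,\dots,\xi_M$ be independent copies of $\xi$.

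\begin{lemma}\label{lem:moment}
Let the range of $Z$ be divided into $M$ sets of probability $1/M$, and let $0\le\varphi(z)\le1$. Put $\theta(z)=-\eta+\xi_m\varphi(z)$ on the $m$th set. Given $Z=z$, draw an observation from the truncated table $P_{\theta(z)}$ with one active stratum. Under the two priors, the laws of $n$ such observations, including their covariates, are at $L_1$ distance $O(1/n)$.
\end{lemma}

\begin{proof}
The entries of $P_\theta$ are polynomials in $\theta$ that sum to one, and we allow complex $\theta$ with $|\theta|\le1/4$. An entry with weight $((1+\theta)/2)^k$ contributes at most $\gamma k^2(25/32)^k|\theta|^2$ to $\sum|P_\theta-P_0|^2/P_0$. The $\star$ entry is at least $1/2$ under $P_0$ and changes by $O(|\theta|)$. By Cauchy--Schwarz,
\[
\|P_\theta\|_1^2\le1+\sum\frac{|P_\theta-P_0|^2}{P_0}\le1+C|\theta|^2 .
\]
Condition on the covariates, and suppose $n_m$ of them lie in the $m$th set. The joint law of the corresponding observations is a polynomial $\sum_k\Gamma_k\xi_m^k$ with vector coefficients. On the circle $|\xi_m|=4\alpha$ its norm is at most $\exp(C\alpha^2n_m)$. Cauchy's estimate gives $\|\Gamma_k\|_1\le(4\alpha)^{-k}\exp(C\alpha^2n_m)$. The two mixtures of this law therefore differ by at most
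\[
\sum_{k\ge2t}2(2\alpha)^k\|\Gamma_k\|_1\le4^{1-t}\exp(C\alpha^2n_m).
\]
Since $n_m$ is binomial, $\EE\exp(C\alpha^2n_m)\le\exp\{(n/M)(e^{C\alpha^2}-1)\}=O(1)$. The $M$ sets are conditionally independent, so the total distance is $O(M4^{-t})=O(1/n)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:cov} and \ref{thm:table}}

We use Lemma \ref{lem:reduce} throughout to pass from the four-cycle to $G$.

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Take an amplifier with $n\le D\le2n$ and $J=O(\log n)$, and use its tables with one active stratum. All alphabets have at most $4J+1$ symbols. Let $Z$ be uniform. Divide $[0,1]^d$ into $M=k^d$ cubes, where $k=\lceil n^{1/(d+2)}\rceil$, and put $\alpha=c_1/k$ with $c_1\le1/20$. Let $\varphi$ be $4k$-Lipschitz, zero on the boundary of each cube, and one on the concentric cube of half the side. Then $\theta(z)$ is $8c_1$-Lipschitz. Use $p_z=\widetilde P_{\theta(z)}$ under the null prior and $p_z=P_{\theta(z)}$ under the alternative prior.

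Under the null prior $\theta(z)\le-\eta$, and $\eta n\gtrsim n^{2/3}/(\log n)^2$. Thus the weight of $e_J$ and its derivative in $\theta$ are $o(1/n)$. All other weights have derivative at most $1$. So in both cases $p_z$ is $(L/2)$-Lipschitz if $c_1$ is small. By Theorem \ref{thm:encode}, the null laws factorize and are within $o(1/n)$ of their truncations. Lemma \ref{lem:moment} shows that the two mixtures are at distance $o(1)$.

To make the null strictly positive, add $\kappa>0$ to every potential on $G$ and renormalize. The potentials in Appendix A can be chosen smooth in $\theta\in[-1/4,-\eta]$. As $\kappa\to0$, the new laws and their $\theta$-derivatives converge uniformly to the old ones. For small $\kappa$, the Lipschitz condition and the bound on the mixtures still hold.

Under the alternative prior, with probability $1-o(1)$ at least $M/(4t)$ cubes have $\xi_m\ge2\eta$. On a fraction $2^{-d}$ of each such cube, $\theta(z)\ge\eta$. Theorem \ref{thm:encode} then gives $\EE\dist(p_Z)\gtrsim\eta/(tJ)\gtrsim n^{-1/(d+2)}(\log n)^{-4}$.
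\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
Apply Lemma \ref{lem:moment} with $Z$ uniform on $[M]$ and $\varphi\equiv1$. Relabel the active stratum by the value of $Z$, and then discard $Z$. This produces a sample from the table $P_\theta$ with $M$ active strata and $\theta_m=-\eta+\xi_m$. Use $\widetilde P_\theta$ under the null prior and $P_\theta$ under the alternative prior. The mixtures are at distance $o(1)$ provided $ne^{-\eta D}\to0$. If $M/t\to\infty$, then with probability $1-o(1)$ the separation is at least $c\alpha/(t^3J)$. The table on $G$ has at most $(M+4J)(2J+1)^{|V|-1}$ cells.

For part i, take $n\le D\le2n$ and $J=O(\log n)$, and set
\[
M=n\wedge\Big\lfloor\frac{N}{2(2J+1)^{|V|-1}}\Big\rfloor,\qquad\alpha=\frac1{20}\sqrt{M/n}.
\]
Then $M\gtrsim(\log n)^2$, so all the requirements hold and the stated bound follows.

For part ii, take $M=n$, $\alpha=1/20$, and a rank-one amplifier with $D=\lceil2\eta^{-1}\log n\rceil$. Then $J=O((\log n)^3)$, the table has at most $N$ cells, and the separation is at least $c(\log n)^{-6}$. The null laws factorize, so they can be replaced by arbitrarily close members of $\cM_+(G)$.
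\end{proof}

\subsection{Proof of Theorem \ref{thm:const}}

A nearby Markov array can break a computation in two ways. It can change a few cells within a stratum, or it can change a few rectangles for all strata at once. Step II protects against the first, by spreading each variable over many cells. Step III protects against the second, by letting different strata use the same rectangles for different steps. All limits are as $N\to\infty$, and we may take $n=\lfloor Ne^{-2\sqrt{\log N}}\rfloor$.

\medskip\noindent\textbf{Step I (equations).} Let $T=\lceil\log_2\log_2N\rceil+1$ and $\tau=2^{-2^T}\le N^{-2}$. Consider the $r=2T+5$ variables $s,v,o,x_0,\dots,x_T,y_0,\dots,y_T$ and the equations
\begin{equation}\label{eq:system}
x_{k+1}s=x_k^2,\qquad y_0v=x_Tx_0,\qquad y_{k+1}x_T=y_k^2,\qquad o\,x_T=y_Ts\qquad(0\le k<T).
\end{equation}
For each $v\ge1$ they have the solution
\begin{equation}\label{eq:solution}
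s=1,\qquad x_k=2^{-2^k},\qquad y_k=\tau(2v)^{-2^k},\qquad o=(2v)^{-2^T},
\end{equation}
in which $o$ and all the $y_k$ are at most $\tau$. In contrast:
\begin{itemize}
\item[($*$)] No nonnegative values with $s\ge0.9$, $x_0\ge0.4$ and $v,o\le0.1$ satisfy every equation of \eqref{eq:system} up to a factor $1.1$.
\end{itemize}
Indeed, the first group of equations gives $x_T>0$. The second gives $y_0/x_T\ge3$, and the third gives $y_k/x_T\ge3$ for all $k$. The last then gives $o>2$.

A \emph{pattern} is one of the following $2\times2$ matrices of variables. For each equation of \eqref{eq:system}, take one matrix whose diagonal products are its two sides. For each variable $\chi$, take $\left(\begin{smallmatrix}\chi&\chi\\ s&s\end{smallmatrix}\right)$ and its transpose. There are at most $3r$ patterns, and \eqref{eq:solution} makes all of them singular.

\medskip\noindent\textbf{Step II (the board).} Let $g=r^3$, and identify the variables with $r$ of the \emph{colors} in $\ZZ_g$. The \emph{board} is a grid whose rows and columns are both labeled by $\Omega=[20]\times\ZZ_g^{20}$. A \emph{line} is a row or a column, and its first coordinate is its \emph{index}. The cell in row $(j,\mathbf a)$ and column $(k,\mathbf b)$ has color $\mathbf a_k+\mathbf b_j$. Each color occupies $|\Omega|^2/g$ cells.

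Take a list of at most $20$ rows and $20$ columns, with prescribed colors at some of their intersections. A \emph{realization} is a choice of these lines that has the prescribed colors, distinct row indices and distinct column indices. The number of ways to add one more line to a realization does not depend on the realization, because the prescribed colors fix distinct coordinates of the new line. Consequently:
\begin{itemize}
\item[($**$)] Any sublist of a uniformly random realization is a uniformly random realization of that sublist.
\end{itemize}
A rectangle of the board is \emph{live} if some ordering of its lines realizes a pattern.

\medskip\noindent\textbf{Step III (placements).} A row of the \emph{host grid} is a board row together with one \emph{ticket} in $\ZZ_g$ for each board rectangle that uses this row. Host columns are defined likewise. Let $H$ be the number of host rows. A host rectangle is \emph{admissible} if it lies over a board rectangle $\rho$ and its four tickets for $\rho$ sum to zero. Every host cell lies in the same number $\Delta$ of admissible rectangles.

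A \emph{placement} $\omega$ permutes the board's rows and columns and then assigns tickets to the lines. The only constraint is that the four tickets for the image of a rectangle sum to zero if and only if that rectangle is live. Thus $\omega$ embeds the board in the host grid, and $\omega(\rho)$ is admissible exactly when $\rho$ is live. Both $H$ and the number of placements are at most $\exp\{(\log\log N)^{C}\}$.

\begin{lemma}\label{lem:place}
Let $\beta=1/400$, and let $\mathcal D$ contain at most a fraction $\beta$ of the admissible rectangles. For large $N$, at least half of all placements are \emph{good}: for every pattern, they map at most a fraction $2\beta$ of its realizations into $\mathcal D$.
\end{lemma}

\begin{proof}
Let $\omega$ be uniform. Given the permutations, tickets for different rectangles are independent, and any three tickets for one rectangle are independent and uniform. So for each live $\rho$, the image $\omega(\rho)$ is a uniform admissible rectangle.

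Let $\rho,\rho'$ be independent uniform realizations of one pattern. By ($**$), each of their lines is uniform on $\Omega$. So they share a line with probability at most $8/|\Omega|$, and each of the eight cells formed by a row of one and a column of the other has a uniform color. With probability $1-O(r/g)$, they share no line and none of these eight colors is a variable. In that case the other $34$ rectangles of the $4\times4$ subgrid they span are not live.

Fix such a pair. Then $(\omega(\rho),\omega(\rho'))$ is distributed as two independent uniform admissible rectangles, conditioned on lying over disjoint lines and on $34$ ticket sums being nonzero. This event has probability at least $1-8/|\Omega|-34/g$.

It follows that the fraction of realizations mapped into $\mathcal D$ has mean at most $\beta$ and variance $O(r/g)=O(r^{-2})$. Chebyshev's inequality and a union bound over the patterns finish the proof.
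\end{proof}

\noindent\textbf{Step IV (the tables).} Let $M$ be the largest multiple of the number of placements with $2MH^{4|V|}\le N$. Then $M=Ne^{-o(\sqrt{\log N})}$. Assign a placement $\omega_m$ to each $m\in[M]$, using all placements equally often. Let $(A,B)$ range over the host cells, $I$ over the admissible rectangles, and $W$ over the host cells and $[M]$. The resulting table on $G$ has at most $N$ cells.

Given inputs $\mathbf v=(v_1,\dots,v_M)$, let $q_m$ give weight $1$ to the board cells of color $s$, weight $v_m$ to those of color $v$, weight $2^{-2^k}$ to those of color $x_k$, and zero to the rest. Define an array $\mu_{\mathbf v}$ by
\[
\mu_{\mathbf v}(e,e,R)=\frac1{H^2\Delta}\quad(e\in R),\qquad
\mu_{\mathbf v}(m,\omega_m(f),R)=\frac{g\,q_m(f)}{M|\Omega|^2\Delta}\quad(\omega_m(f)\in R),
\]
with all other entries zero. Here $e$ is a host cell and $f$ is a board cell. The total mass lies between $2$ and $3+M^{-1}\sum_mv_m$.

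If all $v_m\ge1$, define $\widetilde\mu_{\mathbf v}$ in the same way from the full solution \eqref{eq:solution}. This adds mass at most $(T+2)\tau$. We claim that $\widetilde\mu_{\mathbf v}$ is a Markov array. Condition (M1) holds as in Theorem \ref{thm:encode}, and (M2) is clear in the calibration strata. In stratum $m$, an admissible rectangle either has a line outside the image of $\omega_m$, which is then zero, or is the image of a live rectangle. It is singular in both cases.

\medskip\noindent\textbf{Step V (distance to the model).} Suppose that, for every placement, at least $1\%$ of its strata have $v_m=0$. Put $\zeta=10^{-3}$. We show that
\begin{equation}\label{eq:far}
\dist_4(\mu_{\mathbf v})\ge\beta\zeta/200 .
\end{equation}
Let $Q$ be a Markov array and $\delta=\|Q-\mu_{\mathbf v}\|_1$. We may assume $\delta\le\beta\zeta/8$.

Put $Q(w,e)=\sum_{R\ni e}Q(w,e,R)$. By (M1), there are probability vectors $\pi_e$ with $Q(w,e,R)=Q(w,e)\pi_e(R)$ for $R\ni e$. Applying the triangle inequality in the calibration strata gives
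\[
\frac1{H^2\Delta}\sum_{e}\sum_{R\ni e}|\Delta\pi_e(R)-1|\le2\delta .
\]
Call $R$ \emph{damaged} if $|\Delta\pi_e(R)-1|>\zeta$ for some $e\in R$. At most a fraction $8\delta/\zeta\le\beta$ of the admissible rectangles are damaged. Apply Lemma \ref{lem:place} to this set. For a stratum $m$, put
\[
u(f)=\frac{M|\Omega|^2}{g}\,Q(m,\omega_m(f)),\qquad
\delta_m=\frac g{|\Omega|^2}\sum_f|u(f)-q_m(f)| .
\]
Then $\delta\ge M^{-1}\sum_m\delta_m$. So \eqref{eq:far} follows if $\delta_m>\beta\zeta$ whenever $v_m=0$ and $\omega_m$ is good.

Suppose instead that $\delta_m\le\beta\zeta$ for such a stratum. Call $f$ \emph{accurate} if $|u(f)-q_m(f)|\le\zeta$. In each color, at most a fraction $\beta$ of the cells are inaccurate. Let $\kappa=(1+\zeta)/(1-\zeta)$, and write $x\sim_kx'$ if $x\le\kappa^kx'$ and $x'\le\kappa^kx$. By (M2), the two diagonal products of $u$ are related by $\sim_2$ on every live rectangle whose image is undamaged.

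We first show that $u$ is nearly constant on each variable color $\chi$. Take a uniform realization of rows $a,a',a_1,a_2$ and columns $b,b',b'',b_1$ with
\begin{align*}
\text{color }\chi\text{ at }&(a,b),\ (a,b''),\ (a',b''),\ (a',b'),\\
\text{color }s\text{ at }&(a_1,b),\ (a_1,b''),\ (a,b_1),\ (a',b_1),\ (a_2,b''),\ (a_2,b').
\end{align*}
The rectangles $\{a,a_1\}\times\{b,b''\}$, $\{a,a'\}\times\{b'',b_1\}$ and $\{a',a_2\}\times\{b'',b'\}$ are live. By ($**$), with probability at least $1-12\beta=0.97$ all three have undamaged images and the six listed cells of color $s$ are accurate. In that case
\[
u(a,b)\sim_3u(a,b'')\sim_3u(a',b'')\sim_3u(a',b').
\]
Two independent uniform cells of color $\chi$ have distinct row indices and distinct column indices with probability at least $0.9$. Given this, they are distributed as $(a,b)$ and $(a',b')$, by ($**$). Their values are therefore related by $\sim_9$ with probability at least $0.87$. Hence there is a number $u_\chi$ such that at least $87\%$ of the cells of color $\chi$ satisfy $u(f)\sim_9u_\chi$. Call these cells \emph{typical}.

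Now take a uniform realization of the pattern of an equation in \eqref{eq:system}. With probability at least $1-2\beta-4(0.13)>0$, its image is undamaged and its four cells are typical. So the numbers $u_\chi$ satisfy every equation up to the factor $\kappa^{38}<1.1$. Each variable color also has a cell that is both typical and accurate. This gives $u_s\ge0.9$, $u_{x_0}\ge0.4$ and $u_v,u_o\le0.1$, contradicting ($*$). We have proved \eqref{eq:far}.

\medskip\noindent\textbf{Step VI (the priors).} Let $t=\lceil\sqrt{\log_2N}\rceil$. Lagrange interpolation gives
\[
F(0)=\sum_{j=0}^t\lambda_jF(2^j),\qquad\lambda_j=\prod_{0\le k\le t,\ k\ne j}(1-2^{j-k})^{-1},
\]
for every polynomial $F$ of degree at most $t$. Since $\prod_{k\ge1}(1-2^{-k})>1/4$, we have $|\lambda_j|\le16\cdot2^{-j(j+1)/2}$ and $\sum_j2^j|\lambda_j|\le48$.

Under the null prior, draw the $v_m$ independently with mass proportional to $\max(\lambda_j,0)$ at $2^j$. Under the alternative prior, use mass proportional to $\max(-\lambda_j,0)$ at $2^j$ and to $1$ at zero. Taking $F=1$ shows that the two normalizing constants are equal and lie in $[1,48]$. Hence the first $t$ moments agree.

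Under the null prior all $v_m\ge1$. Under the alternative prior, $\PP(v_m=0)\ge1/48$, $\EE v_m\le48$ and $v_m\le2^t$. Each placement has $N^{1-o(1)}$ strata. By Hoeffding's inequality, with probability $1-o(1)$ the hypothesis of Step V holds and $\mu_{\mathbf v}$ has mass at most $52$. Markov arrays form a cone, so the normalized table is then at distance at least $\eps_0:=\beta\zeta/10400$ from the model. Our null and alternative laws are the normalizations of $\widetilde\mu_{\mathbf v}$ and $\mu_{\mathbf v}$.

It remains to compare the data. A Poisson process with intensity $2n\widetilde\mu_{\mathbf v}$ or $2n\mu_{\mathbf v}$ supplies $n$ i.i.d.\ draws from the normalized table with probability $1-o(1)$. So it suffices to compare the Poisson processes. Replacing $\widetilde\mu_{\mathbf v}$ by $\mu_{\mathbf v}$ costs $O(nT\tau)=o(1)$.

Under $\mu_{\mathbf v}$, a sufficient statistic for $\mathbf v$ is the number of points of color $v$ in each active stratum. These counts are independent Poisson variables with means $\Lambda v_m$, where $\Lambda=2n/M$. For large $N$ we have $\Lambda\le4^{-t}$, because $4^t\le4e^{1.7\sqrt{\log N}}$. As a function of $v_m$, this Poisson law has $k$th Taylor coefficient of $L_1$ norm $(2\Lambda)^k/k!$. The two mixtures are therefore at distance at most
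\[
M\sum_{k>t}\frac{(2\Lambda2^t)^k}{k!}\le e^2M2^{-t(t+1)}\le e^22^{-t}=o(1).
\]
Together with Lemma \ref{lem:reduce}, this proves the theorem. \qed

\section{Proofs from Section \ref{sec:upper}}

In this appendix $K=\ell^{|V|}$. For a cube $m$ of side at most $h$, let $\bar p_m$ be the law of $X$ given that $Z$ lies in the cube. Then $\|\bar p_m-p_z\|_1\lesssim h$ for every $z$ in the cube.

\begin{proof}[Proof of Theorem \ref{thm:plug}]
The function $\dist$ is $1$-Lipschitz, and the empirical distribution satisfies $\EE\|\hat p-p\|_1\le\sqrt{N/n}$. Reject when $\dist(\hat p)\ge\eps/2$, and apply Markov's inequality.

With a covariate we may assume $K\le n$. Use $M=\lceil1/h\rceil^d$ cubes, now with $h=(K/n)^{1/(d+2)}$, and let $\hat p_m$ be the empirical distribution in cube $m$. Then
\[
\EE\Big|\sum_m\frac{n_m}n\dist(\hat p_m)-\EE\dist(p_Z)\Big|\lesssim\sqrt{KM/n}+h+n^{-1/2}\lesssim h,
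\]
and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chordal}]
For a nonnegative matrix $Q$, let $Q^\Pi$ be the outer product of its row and column sums divided by its total mass, with $0^\Pi=0$. Differentiating the three factors shows that $Q\mapsto Q^\Pi$ is $3$-Lipschitz in $L_1$. For a vertex $v$ define
\[
\Phi_v(p)=\sum_s\|Q_s-Q_s^\Pi\|_1,\qquad Q_s(x,y)=p(X_v=x,\,Y=y,\,S=s).
\]
Then $\Phi_v$ is $4$-Lipschitz, and it vanishes exactly when $X_v\indep Y\mid S$. Replace the conditional law of each vertex given its predecessors by its conditional law given its parents, starting from the last vertex. The step at $v$ costs $\Phi_v(p)$, and the end result is in the model. Hence
\begin{equation}\label{eq:chain}
\dist(p)\le\sum_{v\in V}\Phi_v(p).
\end{equation}

For tables, an alternative is thus at distance at least $\eps/(4|V|)$ from one of the CI statements. By \cite[Theorem 1.3]{cdks}, a CI statement on at most $N$ cells can be tested at separation $\eps$ from $O(N^{6/7}/\eps^2)$ samples, since every term of the bound there is at most of this order. A constant number of repetitions and a union bound give the first claim.

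For the covariate problem, fix $v$. It suffices to make both error probabilities of \eqref{eq:stat} smaller than any given constant. Put $w_{ms}=\bar p_m(S=s)$, and let $\Delta_{ms}\le4$ be the squared $L_2$ distance estimated by $U_{ms}$. Comparing norms gives
\begin{equation}\label{eq:norms}
\sum_sw_{ms}\sqrt{\Delta_{ms}}\le\Phi_v(\bar p_m)\le\sqrt K\sum_sw_{ms}\sqrt{\Delta_{ms}} .
\end{equation}
The choice of $h$ ensures that $M\lesssim nh$ and $1\le\sqrt M\lesssim nh^2$.

\medskip\noindent\textbf{Conditional mean and variance.} Given the counts, the $U_{ms}$ are independent. By \cite[Lemma 5.1]{nbw}, their variances are at most $C(\Delta_{ms}/\sigma_{ms}+1/\sigma_{ms}^2)$. Since $\sum_s\sigma_{ms}=n_m$, the statistic $\mathcal T$ has conditional variance at most $C(\mu+M)$, where its conditional mean is
\[
\mu=\sum_{m,s:\ \sigma_{ms}\ge4}\frac{\sigma_{ms}^2}{n_m}\Delta_{ms}.
\]

\noindent\textbf{Under the null.} Here $\Phi_v(\bar p_m)\lesssim h$. Also $\EE[\sigma_{ms}^2/n_m]\le w_{ms}^2\EE n_m+w_{ms}$, with $0/0=0$. By \eqref{eq:norms},
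\[
\EE\mu\lesssim nh^2+Mh\lesssim nh^2,\qquad \EE(\mathcal T-\mu)^2\lesssim(nh^2)^2 .
\]
So the type I error is small when $\zeta$ is large.

\medskip\noindent\textbf{Under the alternative.} Let $\eps\ge C_1K^{3/2}h$. By \eqref{eq:chain}, some $v$ has $\EE\Phi_v(p_Z)\ge\eps/|V|$. For this vertex, $\sum_{m,s}\sigma_{ms}\sqrt{\Delta_{ms}}$ is a sum of $n$ i.i.d.\ variables with values in $[0,2]$. By \eqref{eq:norms}, their mean $\vartheta$ is at least $C_2Kh$, where $C_2$ grows with $C_1$. The sum is at least $n\vartheta/2$ except with probability at most $8/(n\vartheta)$. The terms with $\sigma_{ms}\le3$ contribute at most $6KM\le n\vartheta/4$. Since $\sum_{m,s}n_m\le Kn$, Cauchy--Schwarz gives
\[
\mu\ge\frac{(n\vartheta/4)^2}{Kn}\ge\frac{C_2^2}{16}\,nh^2 .
\]
On this event, $\mathcal T<\mu/2$ has conditional probability at most $C(\mu+M)/\mu^2$. For large $C_1$ this is small, and $\mu/2\ge\zeta nh^2$.

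\medskip\noindent\textbf{The lower bound.} Theorem 4.1 of \cite{nbw} and its multivariate version in the appendix of that paper give the lower bound $cn^{-2/(d+4)}$ for testing CI of two binary variables given $Z$, under the TV Lipschitz condition. Place these variables on two non-adjacent vertices and make the others constant. Their null laws are then Markov with respect to $G$. The corresponding slice of any law in the model has rank at most one, provided that in a DAG we marginalize the vertices listed after the later of the two. Hence $\dist(p_z)\ge\|p_z-p_z^\Pi\|_1/4$. Finally, $\EE\|p_Z-p_Z^\Pi\|_1$ is at least the separation used in \cite{nbw}.
\end{proof}

\end{document}
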